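\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\yb}{\overline{y}}

\begin{document}
\title{Controllability of the Navier-Stokes system with friction\\ and mixed boundary conditions}
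\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
We study the Navier-Stokes system in dimension two or three when the fluid obeys a nonsmooth friction law on the walls and may cross a part of the boundary. The Tresca threshold law and the mixed no-slip/traction-free conditions are particular cases. We prove that this system is locally exactly controllable to every strong trajectory, in any time, by a force localized in an arbitrary open set.
The main step is an interpolation inequality for the adjoint Oseen system that is uniform with respect to the friction. It comes from Carleman estimates that use no boundary condition and from an energy estimate for the high frequencies. The nonlinear result follows by a rank-one linearization of the friction law and an iteration in time.
\end{abstract}

\section{Introduction}
A viscous fluid does not always adhere to the boundary of its domain. Polymer melts, glaciers and liquids on hydrophobic surfaces are often modeled as sticking to the wall until the shear stress reaches a threshold, and as sliding afterwards. In hemodynamics and aerodynamics, the domain is truncated, so that walls lie next to outlets where the stress is prescribed. In both situations the boundary condition changes type, along an interface that is unknown in the first case. The regularity theory on which the known controllability results rely is then no longer available for the linearized system.

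This article deals with a model that contains both situations. Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded connected open set with a boundary $\Gamma$ of class $C^2$ and unit exterior normal $n$. We split $\Gamma$ into two disjoint measurable sets, the wall $\Gamma_w$ and the open part $\Gamma_o$; either may be empty. We write $h_\tg=h-(h\cdot n)n$ and
$$
\mathbb{T}(y,p)=2D(y)-pI_d,\qquad D(y)=\frac12\left(\nabla y+(\nabla y)^*\right).
$$
Given a nonempty open set $\omega\subset\Omega$, we consider the system
\begin{equation}\label{NS}
\left\{\begin{array}{rl}
\partial_t y+(y\cdot\nabla)y-\div\mathbb{T}(y,p)=f+1_\omega v & \text{in } (0,T)\times\Omega,\\
\div y=0 & \text{in } (0,T)\times\Omega,\\
y\cdot n=0 & \text{on } (0,T)\times\Gamma_w,\\
\mathbb{T}(y,p)n\cdot n=0 & \text{on } (0,T)\times\Gamma_o,\\
-\left(\mathbb{T}(y,p)n\right)_\tg\in\partial J(y_\tg)+G(y_\tg) & \text{on } (0,T)\times\Gamma,\\
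y(0,\cdot)=y^0 & \text{in } \Omega,
\end{array}\right.
\end{equation}
where $f$ is a given force and $v$ is the control. We set
$$
\cV:=\left\{w\in H^1(\Omega)^d \ ;\ \div w=0,\ w\cdot n=0 \text{ on } \Gamma_w\right\},\qquad
\mathcal{X}:=\left\{h\in L^2(\Gamma)^d\ ;\ h\cdot n=0\right\},
$$
and we denote by $\cH$ the closure of $\cV$ in $L^2(\Omega)^d$. Our only assumptions on the friction law are:
\begin{equation}\label{law}
\begin{gathered}
J:\mathcal{X}\to(-\infty,+\infty] \text{ is convex, lower semicontinuous, and } J(w_\tg)<\infty \text{ for some } w\in\cV,\\
G:\mathcal{X}\to\mathcal{X} \text{ is Lipschitz continuous.}
\end{gathered}
\end{equation}
Here are some examples.
\begin{itemize}
\item \emph{Tresca friction}: $\Gamma_o=\emptyset$, $G=0$ and $J(h)=\int_\Gamma\sigma_0|h|$, with $0\leq\sigma_0\in L^2(\Gamma)$. The shear stress is bounded by $\sigma_0$, and the fluid sticks wherever this bound is not attained.
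\item \emph{Mixed conditions}: $G=0$, $J(h)=0$ if $h=0$ on $\Gamma_w$, and $J(h)=+\infty$ otherwise. Then $y=0$ on $\Gamma_w$ and $\mathbb{T}(y,p)n=0$ on $\Gamma_o$.
\item \emph{Power laws}: $J(h)=\int_\Gamma\alpha|h|^r$, with $r\geq1$ and $\alpha\geq0$ measurable. The term $G$ allows in addition for nonmonotone laws, such as slip weakening.
\end{itemize}

Boundary conditions of friction type were introduced in this context by Fujita \cite{Fujita}; see \cite{Saito} (regularity of stationary solutions) and \cite{Kashiwabara} (strong solutions of the evolution problem). The controllability of the Navier-Stokes system has been studied for other conditions. In the no-slip case, let us quote \cite{Imanuvilov,FGIP} (local exact controllability to trajectories), \cite{CoronGuerrero,CoronLissy} (controls with vanishing components) and \cite{ChavesLebeau,CFS} (cost of the control for the Stokes system). For the Navier slip condition, we have \cite{CMS} (global controllability, linear friction) and \cite{Guerrero,GuerreroMontoya} (local controllability, smooth nonlinear friction). Recently, Le Rousseau and Robbiano \cite{LRR} obtained the observability of the linear Stokes system for a class of boundary conditions that includes those of Dirichlet, Navier and Neumann. For mixed conditions, feedback stabilization is proved in \cite{NguyenRaymond}. Nonlinear boundary conditions for the heat equation are considered in \cite{DFG,FGGP}.

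The closest results to ours are \cite{Guerrero} and \cite{LRR}. To our knowledge, the exact controllability of the Navier-Stokes system was open both for the Tresca law and for the mixed conditions. We prove it for the whole class \eqref{law}.

For $y,w\in\cV$, we set
$$
\mathcal{F}(y;w):=2\int_\Omega D(y):D(w)\,dx+\int_\Omega(y\cdot\nabla)y\cdot w\,dx+\int_\Gamma G(y_\tg)\cdot w\,d\Gamma .
$$
As in \cite{Kashiwabara}, a \emph{strong solution} of \eqref{NS} is a function $y\in H^1(0,T;\cV)\cap W^{1,\infty}(0,T;\cH)$ such that $y(0)=y^0$ and, for almost every $t$, $J(y_\tg)<\infty$ and
\begin{equation}\label{VI}
\mathcal{F}(y;w-y)+J(w_\tg)-J(y_\tg)\geq\int_\Omega F\cdot(w-y)\,dx\qquad(w\in\cV),
\end{equation}
with $F=f+1_\omega v-\partial_ty$. The initial condition has to be compatible with the boundary law. We thus denote by $\mathcal{D}_R$ the set of $y\in\cV$ with $\|y\|_{H^1(\Omega)}\leq R$ and $J(y_\tg)<\infty$ that satisfy \eqref{VI} for some $F$ with $\|F\|_{L^2(\Omega)}\leq R$. Any $H^2$ divergence-free field satisfying the boundary conditions with an $H^1$ pressure belongs to some $\mathcal{D}_R$. Our main result is the following.

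\begin{Theorem}\label{Tmain}
Assume \eqref{law}. Let $T>0$ and $f\in H^1(0,T;L^2(\Omega)^d)\cap L^\infty((0,T)\times\Omega)^d$, and let $\yb$ be a strong solution of \eqref{NS} with $v=0$. For any $R>0$, there exist $\delta,C>0$ with the following property. If
$$
y^0\in\mathcal{D}_R\quad\text{and}\quad\|y^0-\yb(0)\|_{L^2(\Omega)}\leq\delta,
$$
then there is a control $v\in H^1_0(0,T;L^2(\omega)^d)$, of norm at most $C\|y^0-\yb(0)\|_{L^2(\Omega)}^{5/6}$, for which \eqref{NS} has a unique strong solution $y$, and
$$
y(T,\cdot)=\yb(T,\cdot).
$$
\end{Theorem}

\begin{Remark}
Nothing is assumed about the set where $\yb$ slips or about the junction between $\Gamma_w$ and $\Gamma_o$. In contrast with \cite{FGIP,Guerrero}, the trajectory $\yb$ need not be bounded. This is useful here, since \eqref{law} comes with no regularity theory beyond $H^1(\Omega)$.
\end{Remark}

\begin{Remark}
The central idea is due to Buffe and Takahashi \cite{BT}. They estimate a pressure, which satisfies no boundary condition, by a Carleman inequality whose weight is constant and minimal on the boundary. Only a high frequency boundary term is lost, and they recover it by an energy estimate whose weight does not depend on the space variable. An absorption of this kind, based on maximal regularity, also appears in \cite{CoronGuerrero}.

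We apply this idea to the vorticity and to the velocity themselves. Since we cannot control traces of derivatives, we cut off a boundary layer of width $1/\tau$ and add convexity to the weight at this scale, in the spirit of \cite{KochTataru}. The loss is then small enough to be recovered from the basic $H^1$ energy inequality, in which the friction has a good sign.

For the nonlinear problem, we use a truncation of the convection as in \cite{BarbuSritharan}, a secant linearization with a fixed point as in \cite{FPZ}, and a time iteration of the type of \cite{LebeauRobbiano,ACU} (see also \cite{Marbach}). Our secant operator is the rank-one operator familiar from quasi-Newton methods.
\end{Remark}

\begin{Remark}
\cref{Tmain} is local, and the law acts only on the tangential velocity. Fujita's leak condition, which puts a threshold on the normal stress, is not covered: our construction of controls that are $H^1$ in time does not apply to it. Moreover, $G$ has to be globally Lipschitz, so the smooth laws of \cite{Guerrero} are not all contained in \eqref{law}.
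\end{Remark}

The article is organized as follows. In \cref{Sec_gen}, we prove in an abstract setting that a uniform interpolation inequality implies local exact controllability. In \cref{Sec_fun}, we put \eqref{NS} in this setting and state the inequality. \cref{Sec_Carleman} contains the estimate of the velocity without boundary conditions, and the inequality is deduced from it in \cref{Sec_interp}. Two auxiliary lemmas are proved in the appendix.

\begin{Notation}
The letters $c$ and $C$ stand for positive constants that may vary from line to line, and $X\lesssim Y$ means $X\leq CY$. These constants never depend on $y^0$, on the controls, on the operator $M$ introduced below, or on the parameters $\varepsilon,\eta,h,\tau,S$. Controls defined on a subinterval of $(0,T)$ are extended by zero.
\end{Notation}

\section{From an interpolation inequality to the exact controllability}\label{Sec_gen}
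Let $\cV\subset\cH$ be real separable Hilbert spaces, with a dense and compact embedding. We identify $\cH$ with its dual and denote its norm by $\|\cdot\|$. Let $\cW$ be a closed subspace of $\cV$ that is dense in $\cH$. For $\xi\in\cV'$, $\|\xi\|_{\cW'}$ is the norm of the restriction of $\xi$ to $\cW$. Given a Hilbert space $\cU$, $B\in\mathcal{L}(\cU,\cH)$ and $f\in H^1(0,T;\cH)$, we consider
\begin{equation}\label{abs}
y'+Ay+Q(y,y)+\beta(y)\ni f+Bv,\qquad y(0)=y^0,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[(H1)] $A\in\mathcal{L}(\cV,\cV')$, $Q:\cV\times\cV\to\cV'$ is bilinear, and
$$
\langle Aw,w\rangle\geq c\|w\|_\cV^2-C\|w\|^2,\qquad
|\langle Q(w_1,w_2),w\rangle|\leq C\|w_1\|_\cV\|w_2\|_\cV\|w\|_\cV^{1/2}\|w\|^{1/2}.
$$
\item[(H2)] $\beta=\partial\Phi+\mathcal{G}$, where $\Phi$ is proper, convex and lower semicontinuous on $\cV$, and $\mathcal{G}:\cV\to\cV'$ is monotone and Lipschitz. All the elements of $\beta(w)$, $w\in\cV$, vanish on $\cW$.
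\end{itemize}
Strong solutions are those in $H^1(0,T;\cV)\cap W^{1,\infty}(0,T;\cH)$. The set $\mathcal{D}_R$ consists of the $y^0\in\cV$ such that $\|y^0\|_\cV\leq R$ and $Ay^0+Q(y^0,y^0)+\beta(y^0)$ contains some $F^0\in\cH$ with $\|F^0\|\leq R$.

We fix a strong solution $\yb$ with $v=0$ and we set
$$
L(t)w:=Q(\yb(t),w)+Q(w,\yb(t)).
$$
For an interval $I=(t_0,t_1)$, let $\mathcal{M}(I)$ be the set of bounded measurable maps $M:I\to\mathcal{L}(\cV,\cV')$ such that the form $\langle M(t)w_1,w_2\rangle$ is symmetric, nonnegative, and vanishes for $w_2\in\cW$. By (H1),
\begin{equation}\label{coer}
\langle(A+L+M)w,w\rangle\geq\langle Mw,w\rangle+c\|w\|_\cV^2-C\|w\|^2 .
\end{equation}
Hence the linear problems associated with $A+L+M$ are well posed in $L^2(I;\cV)\cap H^1(I;\cV')$, with energy estimates that do not depend on $M$. This applies to the adjoint system
\begin{equation}\label{adj}
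-u'+(A+L+M)^*u=0\quad\text{in } I.
\end{equation}
We denote by $H^{-1}(I;\cU)$ the dual space of $H^1_0(I;\cU)$.

\begin{Theorem}\label{Tabs}
Assume (H1) and (H2). Assume also that there is $C_0\geq1$ such that, for any $I=(t_0,t_1)\subset(T/2,T)$ with $|I|\leq1$, any $\tau\geq C_0/|I|$ and any $M\in\mathcal{M}(I)$, the solutions of \eqref{adj} satisfy
\begin{equation}\label{obs}
\|u(t_0)\|^2\leq e^{2C_0\tau}\|B^*u\|^2_{H^{-1}(I;\cU)}+e^{-2\tau}\|u(t_1)\|^2 .
\end{equation}
Then for any $R>0$ there is $\delta>0$ such that, if $y^0\in\mathcal{D}_R$ and $\|y^0-\yb(0)\|\leq\delta$, there exists $v$ with $\|v\|_{H^1_0(0,T;\cU)}\lesssim\|y^0-\yb(0)\|^{5/6}$ for which \eqref{abs} has a unique strong solution, and $y(T)=\yb(T)$.
\end{Theorem}

\subsection{A truncated system}
Let $\rho:=\max(R,1+\sup_t\|\yb(t)\|_\cV)$ and let $\pi$ be the projection of $\cV$ onto its closed ball of radius $\rho$. We set
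$$
N(w):=Q(\pi w,\pi w),\qquad \mathcal{A}:=A+N+\beta .
$$
Since $\pi$ is $1$-Lipschitz, (H1) gives
$|\langle N(w_1)-N(w_2),w\rangle|\lesssim\|w_1-w_2\|_\cV\|w\|_\cV^{1/2}\|w\|^{1/2}$.
By Young's inequality, there is $\nu>0$ such that
\begin{equation}\label{mono}
\langle\xi_1-\xi_2,w_1-w_2\rangle\geq c\|w_1-w_2\|_\cV^2-\nu\|w_1-w_2\|^2\qquad(\xi_i\in\mathcal{A}(w_i)).
\end{equation}
Thus, two solutions of $y_i'+\mathcal{A}(y_i)\ni F_i$ on an interval $I=(t_0,t_1)$ satisfy
\begin{equation}\label{stab}
\|y_1-y_2\|_{L^\infty(I;\cH)}+\|y_1-y_2\|_{L^2(I;\cV)}\lesssim\|y_1(t_0)-y_2(t_0)\|+\|F_1-F_2\|_{L^2(I;\cV')}.
\end{equation}
As $\rho$ can be taken arbitrarily large, this gives in particular the uniqueness of strong solutions of \eqref{abs}.

\begin{Lemma}\label{Ltrunc}
Let $y^0\in\mathcal{D}_R$ and $\|v\|_{H^1_0(0,T;\cU)}\leq1$. The problem $y'+\mathcal{A}(y)\ni f+Bv$, $y(0)=y^0$, has a unique solution $y_v$, and
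\begin{gather}
\|y_v\|_{H^1(0,T;\cV)}+\|y_v\|_{W^{1,\infty}(0,T;\cH)}\leq C,\label{bound}\\
\|y_v(t)-\yb(t)\|_\cV^2\lesssim\|y_v(t)-\yb(t)\|\qquad(t\in[0,T]).\label{half}
\end{gather}
\end{Lemma}
\begin{proof}
The operator $\mathcal{A}+(\nu+1)\mathrm{Id}$ is the sum of $\partial\Phi$ and of a Lipschitz, strongly monotone map from $\cV$ to $\cV'$. It is therefore onto $\cV'$, so the part of $\mathcal{A}+\nu\,\mathrm{Id}$ in $\cH$ is maximal monotone. For such an operator, an initial condition in the domain and a right-hand side in $W^{1,1}(0,T;\cH)$ give a unique Lipschitz solution $y$ with values in $\cH$ \cite[Theorem 3.17]{Brezis}.

The constant function $y^0$ is a solution with right-hand side $F^0$. Comparing it with $y$, we deduce from \eqref{mono} that $y$ is bounded in $L^2(0,T;\cV)$ and that $\|y(h)-y^0\|\lesssim h$. We then apply \eqref{stab} to $y(\cdot+h)$ and $y$, divide by $h$ and let $h\to0$. This gives \eqref{bound}.

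Finally, $\yb$ solves the truncated equation with $v=0$. With $z=y-\yb$, \eqref{mono} and \eqref{bound} yield
$c\|z\|_\cV^2\leq\nu\|z\|^2+(Bv-z',z)\lesssim\|z\|$, which is \eqref{half}.
\end{proof}

\subsection{Controllability over one time step}
We set $q:=1+1/(7C_0)$.
\begin{Proposition}\label{Pstep}
There is $\varepsilon_*\in(0,1/4)$ such that the following holds for $0<\varepsilon\leq\varepsilon_*$ and $y^0\in\mathcal{D}_R$. Let $I=(t_0,t_1)\subset(T/2,T)$ have length $6C_0^2/|\log\varepsilon|$, and let $v_0$ satisfy
$$
\|v_0\|_{H^1_0(0,t_0;\cU)}\leq\frac12,\qquad\|y_{v_0}(t_0)-\yb(t_0)\|\leq\varepsilon .
$$
Then there exists $v$ such that
$\|v\|_{H^1_0(I;\cU)}\leq\varepsilon^{5/6}$ and $\|y_{v_0+v}(t_1)-\yb(t_1)\|\leq\varepsilon^q$.
\end{Proposition}
\begin{proof}
We take $\varepsilon_*$ so small that $|I|\leq1$. We set $z^0:=y_{v_0}(t_0)-\yb(t_0)$ and $\tau:=C_0/|I|$, so that $e^{C_0\tau}=\varepsilon^{-1/6}$. Let $\mathcal{K}$ be the closed ball of radius $\varepsilon^{5/6}$ in $H^1_0(I;\cU)$. It is convex and weakly compact.

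\emph{Step 1: the linear problem.} For $M\in\mathcal{M}(I)$, let $v_M$ be the minimizer over $v\in H^1_0(I;\cU)$ of the strictly convex functional
\begin{equation}\label{HUM}
e^{-2C_0\tau}\|v\|^2_{H^1_0(I;\cU)}+e^{2\tau}\|w(t_1)\|^2,\quad\text{where}\quad w'+(A+L+M)w=Bv,\quad w(t_0)=z^0 .
\end{equation}
Let $w_M$ be the associated state and let $\mathfrak{m}$ be the minimum. Let $u$ solve \eqref{adj} with $u(t_1)=e^{2\tau}w_M(t_1)$. The optimality condition reads
$$
e^{-2C_0\tau}(v_M,v)_{H^1_0}+\int_I(B^*u,v)_\cU\,dt=0\qquad(v\in H^1_0(I;\cU)).
$$
It shows that the right-hand side of \eqref{obs} equals $\mathfrak{m}$. Multiplying the equation of $w_M$ by $u$, we also get $\mathfrak{m}=(z^0,u(t_0))$. Hence $\mathfrak{m}\leq\|z^0\|^2$, and
\begin{equation}\label{lin}
v_M\in\mathcal{K},\qquad\|w_M(t_1)\|\leq\varepsilon^{1+1/(6C_0)} .
\end{equation}

\emph{Step 2: linearization of $\beta$.} For $v\in\mathcal{K}$, we set on $I$
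\begin{equation}\label{defb}
y:=y_{v_0+v},\qquad z:=y-\yb,\qquad b:=Bv-z'-Az-\left(N(y)-N(\yb)\right).
\end{equation}
Then $z(t_0)=z^0$, and $b(t)$ is the difference of an element of $\beta(y(t))$ and an element of $\beta(\yb(t))$. By (H2), $b(t)$ vanishes on $\cW$ and $\langle b,z\rangle\geq0$. By \eqref{bound}, $b$ is bounded in $L^\infty(I;\cV')$. We can therefore define $M[v]\in\mathcal{M}(I)$ by
$$
M[v]\,w:=\frac{\langle b,w\rangle}{\langle b,z\rangle+\varepsilon^3}\,b .
$$

\emph{Step 3: fixed point.} We claim that $\mathcal{T}:v\mapsto v_{M[v]}$ is weakly sequentially continuous on $\mathcal{K}$. Let $v_j\rightharpoonup v$, and denote by $z_j,b_j$ the corresponding functions \eqref{defb}. Since $\cH$ is compactly embedded in $\cV'$, we have $Bv_j\to Bv$ in $L^2(I;\cV')$. By \eqref{stab}, $z_j\to z$ in $L^2(I;\cV)$. Restricting \eqref{defb} to $\cW$, we deduce that $z_j'\to z'$ in $L^2(I;\cW')$.

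The sequence $(z_j')$ is bounded in $L^2(I;\cV)$ by \eqref{bound}. As $\cW$ is dense in $\cH$, Ehrling's lemma gives $\|w\|\leq\eta\|w\|_\cV+C_\eta\|w\|_{\cW'}$ for all $\eta>0$. Thus $z_j'\to z'$ in $L^2(I;\cH)$, and $b_j\to b$ in $L^2(I;\cV')$. Along a subsequence, $M[v_j]\to M[v]$ almost everywhere and boundedly in $\mathcal{L}(\cV,\cV')$.

Now let $\widetilde v_j\rightharpoonup\widetilde v$ in $H^1_0(I;\cU)$. Let $w_j$ and $w$ be the states in \eqref{HUM} for $(M[v_j],\widetilde v_j)$ and $(M[v],\widetilde v)$. Their difference solves the equation with operator $A+L+M[v_j]$, zero initial condition and source
$$
B(\widetilde v_j-\widetilde v)+(M[v]-M[v_j])w\longrightarrow0\quad\text{in } L^2(I;\cV').
$$
Hence $w_j(t_1)\to w(t_1)$. We use this fact for constant sequences and for subsequences of $(\mathcal{T}v_j)$. By lower semicontinuity of the norm, every weak limit point of $(\mathcal{T}v_j)$ minimizes \eqref{HUM} for $M=M[v]$, and so equals $\mathcal{T}v$. This proves the claim. By Schauder's theorem in the weak topology, $\mathcal{T}$ has a fixed point $v\in\mathcal{K}$.

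\emph{Step 4: the error.} Let $z$, $b$ and $M=M[v]$ correspond to this fixed point. From \eqref{stab} and \eqref{half},
$$
\|z\|_{L^2(I;\cV)}\lesssim\varepsilon^{5/6},\qquad\|z\|_{L^\infty(I;\cV)}\lesssim\varepsilon^{5/12},\qquad\text{so that}\quad\|Q(z,z)\|_{L^2(I;\cV')}\lesssim\varepsilon^{5/4}.
$$
For $\varepsilon_*$ small, $\|y\|_\cV\leq\rho$ on $I$, and thus $N(y)-N(\yb)=Lz+Q(z,z)$. With $\Lambda:=\langle b,z\rangle+\varepsilon^3$, we have $b-Mz=\varepsilon^3b/\Lambda$. Therefore $e:=z-w_M$ satisfies
$$
e'+(A+L+M)e=-Q(z,z)-\frac{\varepsilon^3}{\Lambda}b,\qquad e(t_0)=0 .
$$
The last term need not be small in $\cV'$. However, since $\Lambda\geq\varepsilon^3$,
$$
\frac{\varepsilon^3}{\Lambda}|\langle b,e\rangle|\leq\frac{\langle b,e\rangle^2}{\Lambda}+\frac{\varepsilon^6}{4\Lambda}\leq\langle Me,e\rangle+\frac{\varepsilon^3}{4}.
$$
By \eqref{coer} and Gr\"onwall's lemma, $\|e(t_1)\|\lesssim\varepsilon^{5/4}$. Together with \eqref{lin}, this gives
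$\|z(t_1)\|\leq\varepsilon^{1+1/(6C_0)}+C\varepsilon^{5/4}\leq\varepsilon^q$ if $\varepsilon_*$ is small enough.
\end{proof}

\subsection{Proof of \cref{Tabs}}
We may assume $y^0\neq\yb(0)$. By \eqref{stab}, the solution without control satisfies
$\|y_0(T/2)-\yb(T/2)\|\leq\varepsilon_0:=C\|y^0-\yb(0)\|$. We define
$$
\varepsilon_k:=\varepsilon_0^{q^k},\qquad t_0:=\frac T2,\qquad t_{k+1}:=t_k+\frac{6C_0^2}{q^k|\log\varepsilon_0|}.
$$
If $\delta$ is small, then $\varepsilon_0\leq\varepsilon_*$, $t_\infty:=\lim t_k\leq T$, and $\sum_k\varepsilon_k^{5/6}\leq C\varepsilon_0^{5/6}\leq1/2$. We can thus apply \cref{Pstep} successively on the intervals $(t_k,t_{k+1})$. The sum $v$ of the resulting controls satisfies
$$
\|v\|_{H^1_0(0,T;\cU)}\lesssim\varepsilon_0^{5/6},\qquad\|y_v(t_k)-\yb(t_k)\|\leq\varepsilon_k\quad(k\geq0).
$$
It follows that $y_v(t_\infty)=\yb(t_\infty)$. Since $v=0$ after $t_\infty$, \eqref{stab} gives $y_v(T)=\yb(T)$. Finally, \eqref{stab} and \eqref{half} show that $\|y_v-\yb\|_\cV\leq1$ on $[0,T]$ if $\delta$ is small. The truncation is then inactive, and $y_v$ is a strong solution of \eqref{abs}. \qed

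\section{Functional framework and interpolation inequality}\label{Sec_fun}
We now check that \eqref{NS} is of the form \eqref{abs}, and we reduce \eqref{obs} to a statement that is proved in the next two sections. Shrinking $\omega$ if necessary, we assume that it is a ball with $\overline\omega\subset\Omega$. We write $\mathsf{d}(x):=\dist(x,\Gamma)$.

\subsection{Functional framework}
The spaces $\cV$ and $\cH$ are those of the introduction, with the norms of $H^1(\Omega)$ and $L^2(\Omega)$. Let $K$ be the Lipschitz constant of $G$. We set
\begin{gather*}
\cW:=\{w\in\cV\ ;\ w_\tg=0 \text{ on } \Gamma\},\qquad\Phi(w):=J(w_\tg),\qquad
\langle\mathcal{G}w,\widetilde w\rangle:=\int_\Gamma\left(G(w_\tg)+Kw_\tg\right)\cdot\widetilde w\,d\Gamma,\\
\langle Aw,\widetilde w\rangle:=2\int_\Omega D(w):D(\widetilde w)\,dx-K\int_\Gamma w_\tg\cdot\widetilde w\,d\Gamma,\qquad
\langle Q(w_1,w_2),w\rangle:=\int_\Omega(w_1\cdot\nabla)w_2\cdot w\,dx .
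\end{gather*}
We take $\cU:=L^2(\omega)^d$ and we define $Bv$ as the orthogonal projection of $1_\omega v$ onto $\cH$, so that $B^*u=u_{|\omega}$. After projecting $f$ in the same way, \eqref{VI} is exactly \eqref{abs}, and the two definitions of $\mathcal{D}_R$ agree.

Hypothesis (H1) follows from Korn's inequality and from
$$
\|w\|_{L^6(\Omega)}\lesssim\|w\|_\cV,\qquad\|w\|^2_{L^3(\Omega)}+\|w\|^2_{L^2(\Gamma)}\lesssim\|w\|\,\|w\|_\cV .
$$
Hypothesis (H2) holds because $\Phi(w\pm\widetilde w)=\Phi(w)$ for $\widetilde w\in\cW$. The density of $\cW$ is part of the first of the next two lemmas, which are proved in \cref{Sec_app}.

\begin{Lemma}\label{LW}
The space $\cW$ is dense in $\cH$, and
$$
\|w\|\lesssim\eta\|w\|_\cV+\eta^{-4}\|w\|_{\cW'}\qquad(w\in\cV,\ 0<\eta<1).
$$
\end{Lemma}

\begin{Lemma}\label{Lint}
Under the hypotheses of \cref{Tmain}, $|\yb|\lesssim\mathsf{d}^{-1/2}$ and $|\nabla\yb|\lesssim\mathsf{d}^{-3/2}$ almost everywhere in $(T/2,T)\times\Omega$.
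\end{Lemma}

\subsection{Interpolation inequality}
For a divergence-free field $u$, we denote by $\zeta=\curl u$ the matrix $\zeta_{ik}=\partial_iu_k-\partial_ku_i$, so that
\begin{equation}\label{lap}
\Delta u_k=\sum_i\partial_i\zeta_{ik}.
\end{equation}
Let $Z:=(0,S)\times\Omega$. Given $C_*\geq1$, we consider the following interior condition:
\begin{equation}\label{vort}
\partial_t\zeta,\nabla\zeta,\nabla^2\zeta\in L^2_{\rm loc}(Z),\qquad
|\partial_t\zeta-\Delta\zeta|\leq C_*\left(\mathsf{d}^{-1/2}|\nabla\zeta|+\mathsf{d}^{-3/2}|\nabla u|\right).
\end{equation}
The boundary law enters only through the two inequalities
\begin{equation}\label{energy}
\frac{d}{dt}\|u\|^2+\frac1{C_*}\|u\|_\cV^2\leq C_*\|u\|^2,\qquad\|u'\|_{\cW'}\leq C_*\|u\|_\cV .
\end{equation}

\begin{Theorem}\label{Tinterp}
There is $C_0=C_0(\Omega,\omega,C_*)\geq1$ such that, for any $S\in(0,1]$, any $\tau\geq C_0/S$ and any $u\in L^2(0,S;\cV)\cap H^1(0,S;\cV')$ satisfying \eqref{vort} and \eqref{energy},
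\begin{equation}\label{interp}
\|u(S)\|^2\leq e^{2C_0\tau}\|u\|^2_{H^{-1}(0,S;L^2(\omega))}+e^{-2\tau}\|u(0)\|^2 .
\end{equation}
\end{Theorem}

\begin{proof}[Proof of \cref{Tmain}]
By \cref{Tabs}, it is enough to prove \eqref{obs}. Let $u$ solve \eqref{adj}. We change $t$ into $t_1-t$ in $u$ and $\yb$, and we set $S=|I|$. The first inequality of \eqref{energy} follows from \eqref{coer}. The second one holds since $Mu$ vanishes on $\cW$. The constant $C_*$ depends neither on $M$ nor on $I$.

Divergence-free test functions with compact support belong to $\cW$. Using them in \eqref{adj}, we find in the sense of distributions
$$
\curl\Big(\partial_tu-\Delta u-(\yb\cdot\nabla)u+\sum_ju_j\nabla\yb_j\Big)=0 .
$$
The second derivatives of $\yb$ cancel, and we obtain
$$
\partial_t\zeta_{ik}-\Delta\zeta_{ik}=\div(\zeta_{ik}\yb)+\sum_j\left(\partial_i\yb_j\,\partial_ju_k-\partial_k\yb_j\,\partial_ju_i-\partial_iu_j\,\partial_k\yb_j+\partial_ku_j\,\partial_i\yb_j\right).
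$$
By \cref{Lint}, $\yb$ and $\nabla\yb$ are locally bounded. Interior regularity for the heat equation gives first $\nabla\zeta\in L^2_{\rm loc}(Z)$, and then $\partial_t\zeta,\nabla^2\zeta\in L^2_{\rm loc}(Z)$. The inequality in \eqref{vort} follows from \cref{Lint} and $\div\yb=0$. Thus \eqref{interp} holds, and it is \eqref{obs}.
\end{proof}

\section{A global observability estimate on the velocity}\label{Sec_Carleman}
No boundary condition is used in this section. After defining the weights, we state its main result, \cref{Tlow}. We then prove a Carleman estimate and apply it to the velocity and to the vorticity outside a thin boundary layer. For $O\subset\Omega$, $\|\cdot\|_O$ denotes the norm of $L^2((0,S)\times O)$.

\subsection{Choice of the weights}
Let $\omega_0,\omega_1$ be balls with $\overline{\omega_0}\subset\omega_1$ and $\overline{\omega_1}\subset\omega$. By \cite[Lemma 1.1]{FI}, there is $\psi\in C^2(\overline\Omega)$ such that
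$$
0<\psi\leq1\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\Gamma,\qquad\nabla\psi\neq0\ \text{ in }\overline\Omega\setminus\omega_0 .
$$
In particular, $\psi$ is comparable to $\mathsf{d}$. The parameters $\lambda\geq1$ and $\mu\in(0,1)$ will be fixed in \cref{PCarleman}, depending only on $\psi$. We set $\ell:=16(3e^\lambda+2)$ and we always assume
\begin{equation}\label{tau}
0<S\leq1,\qquad\tau\geq\frac{\ell}{\mu S},\qquad\text{so that}\quad\mu\tau\geq\lambda .
\end{equation}
For $\iota\in\{0,1\}$, $r\in[0,1]$ and $t\in[0,S]$, we define
$$
g_\iota(r):=\frac{3\tau}{\lambda}\left(e^{\lambda r}-1\right)-\left(\frac1\mu+1-\iota\right)\log(1+\mu\tau r),\qquad
\varphi_0(t):=-\ell\tau\left(\frac tS-\frac12\right)^2 .
$$
With $\alpha=1+\mu(1-\iota)\in[1,2]$, we have
$$
g_\iota'=3\tau e^{\lambda r}-\frac{\alpha\tau}{1+\mu\tau r},\qquad g_\iota''=3\lambda\tau e^{\lambda r}+\frac{\alpha\mu\tau^2}{(1+\mu\tau r)^2}.
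$$
The logarithm thus raises $g_\iota''$ from order $\tau$ to order $\tau^2$ at distance $1/\tau$ from $\Gamma$. Using \eqref{tau}, we obtain
\begin{equation}\label{struct}
\tau\leq g_\iota'\leq3e^\lambda\tau,\quad
\lambda g_\iota'\leq g_\iota''\leq5\mu\tau g_\iota',\quad
|g_\iota'''|\leq2\mu\tau g_\iota'',\quad
|\varphi_0'|\leq\frac{\ell\tau}{S}\leq\mu\tau^2,\quad|\varphi_0''|\leq2\mu\tau^3 .
\end{equation}
We also set
\begin{equation}\label{rho}
\varrho:=\frac1{1+\mu\tau\psi},\qquad\Theta:=\tau+\tau^2\varrho^2,\qquad E:=e^{g_1(\psi)},\qquad\text{so that}\quad e^{g_0(\psi)}=\varrho E .
\end{equation}
Let $\chi\in C^\infty_0(S/8,7S/8)$ satisfy $0\leq\chi\leq1$, $\chi=1$ on $[S/4,3S/4]$ and $|\chi'|\lesssim1/S$. Our weight in time is
$$
m:=\chi e^{\varphi_0}.
$$
On $\supp\chi'$, we have $\varphi_0\leq-\ell\tau/16$ and hence $Ee^{\varphi_0}\leq e^{-2\tau}$. In particular,
\begin{equation}\label{mm}
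|mm'|\lesssim\frac\tau S\,m^2+\tau e^{-4\tau}.
\end{equation}

\begin{Theorem}\label{Tlow}
There is $C=C(\Omega,\omega,C_*)$ such that, for $S\in(0,1]$, $\tau\geq C/S$ and any divergence-free $u\in L^2(0,S;H^1(\Omega)^d)$ satisfying \eqref{vort},
\begin{equation}\label{low}
\tau^2\|mu\|^2_\Omega\leq C\|m\nabla u\|^2_\Omega+Ce^{-4\tau}\cE+e^{C\tau}\|mu\|^2_\omega,\qquad\text{where}\quad\cE:=\|u\|^2_{L^2(0,S;H^1(\Omega))}.
\end{equation}
\end{Theorem}

In other words, $u$ is observable from $\omega$ as soon as its mean frequency is smaller than a fixed fraction of $\tau$.

\subsection{A Carleman estimate}
\begin{Proposition}\label{PCarleman}
One can choose $\lambda$ and $\mu$ so that the following holds under \eqref{tau}. Let $\iota\in\{0,1\}$ and $\varphi:=g_\iota(\psi)+\varphi_0$. For any $w\in L^2(0,S;H^2(\Omega))$ with compact support in $Z$ and such that $\iota\partial_tw\in L^2(Z)$,
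\begin{equation}\label{Carleman}
\iint_Ze^{2\varphi}\Theta\left(\tau^2|w|^2+|\nabla w|^2\right)\lesssim\iint_Ze^{2\varphi}|\iota\partial_tw-\Delta w|^2+e^{C\tau}\|e^{\varphi_0}w\|^2_{\omega_1}.
\end{equation}
\end{Proposition}
\begin{proof}
By density, we may assume that $w$ is smooth and scalar. We write $g',g'',g'''$ for the derivatives of $g_\iota$ evaluated at $\psi$, and we set
$$
\theta:=e^\varphi w,\qquad U:=|\nabla\varphi|^2+\iota\varphi_0',\qquad a:=2g''|\nabla\psi|^2,\qquad k:=a-\Delta\varphi=g''|\nabla\psi|^2-g'\Delta\psi .
$$
Then $e^\varphi(\iota\partial_tw-\Delta w)=P_1\theta+P_2\theta-k\theta$, where
$$
P_1\theta:=-\Delta\theta-U\theta,\qquad P_2\theta:=\iota\partial_t\theta+2\nabla\varphi\cdot\nabla\theta+a\theta .
$$
We integrate by parts. There are no boundary terms and $\partial_t\nabla\varphi=0$, so
\begin{multline*}
\iint_ZP_1\theta\,P_2\theta=\iint_Z\left(2\nabla^2\varphi(\nabla\theta,\nabla\theta)+k|\nabla\theta|^2+\theta\,\nabla a\cdot\nabla\theta\right)\\
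+\iint_Z\left(2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-kU+\frac\iota2\varphi_0''\right)\theta^2 .
\end{multline*}
Until $\lambda$ and $\mu$ are fixed, the constants depend only on $\psi$. We have $\nabla^2\varphi=g''\nabla\psi\otimes\nabla\psi+g'\nabla^2\psi$, so \eqref{struct} gives
\begin{gather*}
2\nabla^2\varphi(\nabla\theta,\nabla\theta)+k|\nabla\theta|^2\geq\left(|\nabla\psi|^2-\frac C\lambda\right)g''|\nabla\theta|^2,\\
2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-kU+\frac\iota2\varphi_0''\geq\left(|\nabla\psi|^4-\frac C\lambda-C\mu\right)g''g'^2,\\
|\nabla a|\leq C(|g'''|+g'')\leq C\mu g''g',\qquad k^2\leq Cg''^2\leq C\mu g''g'^2 .
\end{gather*}
Since $|\nabla\psi|\geq c$ outside $\omega_0$, we can fix $\lambda$ large and $\mu$ small so that
\begin{equation}\label{Carl1}
\|P_1\theta\|^2_\Omega+\iint_Zg''\left(g'^2\theta^2+|\nabla\theta|^2\right)\lesssim\iint_Ze^{2\varphi}|\iota\partial_tw-\Delta w|^2+\iint_{(0,T)\times\omega_0}g''\left(g'^2\theta^2+|\nabla\theta|^2\right),
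\end{equation}
where $\theta$ is extended by zero in time.

From now on, the constants may depend on $\lambda$ and $\mu$. Then $g'$ is comparable to $\tau$, $g''$ is comparable to $\Theta$, and $\Theta\lesssim\tau$ in $\omega_1$. Let $\vartheta\in C^\infty_0(\omega_1)$ be nonnegative and equal to $1$ in $\omega_0$. We have
$$
\tau\iint_Z\vartheta|\nabla\theta|^2=\tau\iint_Z\vartheta\theta P_1\theta+\tau\iint_Z\left(U\vartheta+\frac12\Delta\vartheta\right)\theta^2
\lesssim\tau\|P_1\theta\|_\Omega\|\theta\|_{\omega_1}+\tau^3\|\theta\|^2_{\omega_1}.
$$
By Young's inequality, the last integral in \eqref{Carl1} can thus be replaced by $\tau^3\|\theta\|^2_{\omega_1}$. We conclude by using $e^\varphi|\nabla w|\lesssim|\nabla\theta|+\tau|\theta|$ and $g_\iota\lesssim\tau$.
\end{proof}

\subsection{Estimates on the velocity and on the vorticity}
Let $u$ be as in \cref{Tlow}. Let $\kappa_0\in C^\infty(\mathbb{R};[0,1])$ vanish on $(-\infty,1]$ and be equal to $1$ on $[2,\infty)$. We set
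$$
\kappa:=\kappa_0(\tau\psi),\qquad\widetilde\kappa:=\kappa_0(2\tau\psi),\qquad\Omega_\tau:=\{x\in\Omega\ ;\ \tau\psi(x)\leq2\},
$$
and we take $\tau$ so large that $\Omega_\tau\cap\overline\omega=\emptyset$. The derivatives of $\kappa$ are supported in $\Omega_\tau\cap\{\widetilde\kappa=1\}$. On this set,
\begin{equation}\label{layer0}
|\nabla\kappa|\lesssim\tau,\qquad|\Delta\kappa|\lesssim\tau^2,\qquad E\lesssim1,\qquad\Theta\lesssim\tau^2 .
\end{equation}
We are going to estimate the finite quantities
$$
X_0:=\iint_Zm^2\kappa^2E^2\varrho^2\Theta\left(\tau^2|u|^2+|\nabla u|^2\right),\qquad X_1:=\iint_Zm^2\kappa^2E^2\Theta|\nabla\zeta|^2 .
$$

First, we apply \eqref{Carleman} with $\iota=0$ to $w=\chi\kappa u$. By \eqref{lap}, $|\Delta u|\lesssim|\nabla\zeta|$, and $\varrho^2\leq\tau^{-2}\Theta$. Using \eqref{rho} and \eqref{layer0}, we get
\begin{equation}\label{X0}
X_0\lesssim\tau^{-2}X_1+\tau^2\|m\nabla u\|^2_\Omega+\tau^4\|mu\|^2_{\Omega_\tau}+e^{C\tau}\|mu\|^2_{\omega_1}.
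\end{equation}

Second, we apply \eqref{Carleman} with $\iota=1$ to $w=\chi\kappa\zeta$. On $\supp\kappa$ we have $\psi^{-1}\leq2\tau\varrho$. Since $\Theta\geq2\tau^{3/2}\varrho$, it follows that
$$
\mathsf{d}^{-1}\lesssim\tau^{-1/2}\Theta,\qquad\mathsf{d}^{-3}\lesssim\tau^{3/2}\varrho^2\Theta\qquad\text{on }\supp\kappa .
$$
With \eqref{vort}, \eqref{layer0} and the bound $Ee^{\varphi_0}\leq e^{-2\tau}$ on $\supp\chi'$, we obtain
\begin{equation}\label{X1}
X_1\lesssim\tau^{-1/2}X_1+\tau^{3/2}X_0+\tau^2\|m\widetilde\kappa\nabla\zeta\|^2_\Omega+\tau^4\|m\nabla u\|^2_\Omega+\tau^2e^{-4\tau}\cE+e^{C\tau}\|m\nabla u\|^2_{\omega_1}.
\end{equation}
For large $\tau$, the first term on the right is absorbed. We then insert \eqref{X1} in \eqref{X0} and absorb $\tau^{-1/2}X_0$:
\begin{equation}\label{X2}
X_0\lesssim\|m\widetilde\kappa\nabla\zeta\|^2_\Omega+\tau^2\|m\nabla u\|^2_\Omega+\tau^4\|mu\|^2_{\Omega_\tau}+e^{-4\tau}\cE+e^{C\tau}\left(\|mu\|^2_{\omega_1}+\|m\nabla u\|^2_{\omega_1}\right).
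\end{equation}

\subsection{Proof of \cref{Tlow}}
We start with the first term of \eqref{X2}. On $\supp\widetilde\kappa$, \eqref{vort} gives $|\partial_t\zeta-\Delta\zeta|\lesssim\tau|\nabla\zeta|+\tau^2|\nabla u|$. We multiply $\partial_t\zeta-\Delta\zeta$ by $m^2\widetilde\kappa^2\zeta$ and integrate by parts. Using $|\nabla\widetilde\kappa|\lesssim\tau$, $|\zeta|\lesssim|\nabla u|$, \eqref{mm} and Young's inequality, we find
\begin{equation}\label{Cacc}
\|m\widetilde\kappa\nabla\zeta\|^2_\Omega\lesssim\tau^2\|m\nabla u\|^2_\Omega+\tau e^{-4\tau}\cE .
\end{equation}
Next, an integration by parts with a cut-off function supported in $\omega$ gives
$$
\|m\nabla u\|^2_{\omega_1}\lesssim\|mu\|_\omega\|m\Delta u\|_\omega+\|mu\|^2_\omega .
$$
As $\widetilde\kappa=1$ in $\omega$, the local terms of \eqref{X2} are bounded by $\|m\widetilde\kappa\nabla\zeta\|^2_\Omega+e^{C\tau}\|mu\|^2_\omega$, with a larger constant $C$.

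By \eqref{struct}, $E\geq e^{\tau\psi}$, so that $E^2\varrho^2\Theta\geq\tau^2e^{2\tau\psi}(1+\tau\psi)^{-4}\gtrsim\tau^2$. Hence $X_0\gtrsim\tau^4\|mu\|^2_{\Omega\setminus\Omega_\tau}$. Combining this with \eqref{X2} and \eqref{Cacc}, we get
\begin{equation}\label{X3}
\tau^4\|mu\|^2_\Omega\lesssim\tau^4\|mu\|^2_{\Omega_\tau}+\tau^2\|m\nabla u\|^2_\Omega+\tau e^{-4\tau}\cE+e^{C\tau}\|mu\|^2_\omega .
\end{equation}
It remains to estimate the mass in the layer. The function $\min(\tau\psi,2)$ vanishes on $\Gamma$, so for almost every $t$,
$$
\tau\int_{\Omega_\tau}|\nabla\psi|^2|u|^2\,dx=-\int_\Omega\min(\tau\psi,2)\,\div\left(|u|^2\nabla\psi\right)dx\lesssim\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)} .
$$
Since $|\nabla\psi|\geq c$ in $\Omega_\tau$, this yields
$$
\tau^4\|mu\|^2_{\Omega_\tau}\lesssim\tau^3\|mu\|^2_\Omega+\tau^3\|mu\|_\Omega\|m\nabla u\|_\Omega .
$$
We insert this in \eqref{X3}, use Young's inequality and divide by $\tau^2$. For large $\tau$, we obtain \eqref{low}. \qed

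\section{Proof of the interpolation inequality}\label{Sec_interp}
We now prove \cref{Tinterp}. The first inequality of \eqref{energy} and $S\leq1$ imply
\begin{equation}\label{Gron}
\cE\lesssim\|u(0)\|^2,\qquad\|u(S)\|^2\lesssim\|u(t)\|^2\quad(t\in[0,S]).
\end{equation}

\subsection{Estimate of the high frequencies}
The weight $m$ does not depend on $x$, so it is compatible with the energy inequality. We multiply the first inequality of \eqref{energy} by $m^2$, integrate in time and use \eqref{mm}:
$$
\|m\nabla u\|^2_\Omega\lesssim\frac\tau S\|mu\|^2_\Omega+\tau e^{-4\tau}\cE .
$$
If $\tau S$ is large enough, the first term on the right is absorbed by the left-hand side of \eqref{low}. With $I':=(S/8,7S/8)$, we deduce that for some constant $C_1$,
\begin{equation}\label{L2obs}
\|mu\|^2_\Omega\leq e^{-4\tau}\cE+e^{C_1\tau}\|u\|^2_{L^2(I'\times\omega)} .
\end{equation}

\subsection{Weakening of the observation}
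For $0<h\leq S/8$, let $u_h$ be the convolution in time of $u$ with a standard mollifier supported in $(-h,h)$. By the second inequality of \eqref{energy},
$$
\|u-u_h\|_{L^2(I';\cW')}\lesssim h\,\cE^{1/2},\qquad\|u-u_h\|_{L^2(I';\cV)}\leq2\cE^{1/2}.
$$
\cref{LW} with $\eta=h^{1/5}$ then gives $\|u-u_h\|_{L^2(I';\cH)}\lesssim h^{1/5}\cE^{1/2}$. On the other hand, the convolution maps $L^2(I'\times\omega)$ into $H^1_0(0,S;L^2(\omega))$ with a norm bounded by $C/h$. By duality,
$$
\|u_h\|_{L^2(I'\times\omega)}\lesssim h^{-1}\|u\|_{H^{-1}(0,S;L^2(\omega))}.
$$
We choose $h$ such that $e^{C_1\tau}h^{2/5}=e^{-4\tau}$. Then $h\leq1/\tau\leq S/8$, and \eqref{L2obs} becomes
\begin{equation}\label{H-1obs}
\|mu\|^2_\Omega\lesssim e^{-4\tau}\cE+e^{C\tau}\|u\|^2_{H^{-1}(0,S;L^2(\omega))}.
\end{equation}
Finally, $m^2\geq e^{-\tau}$ on the interval $|t/S-1/2|\leq(2\ell)^{-1/2}$. From \eqref{Gron} and \eqref{H-1obs}, we deduce
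$$
\|u(S)\|^2\leq\frac CS\,e^{-3\tau}\|u(0)\|^2+\frac CS\,e^{C\tau}\|u\|^2_{H^{-1}(0,S;L^2(\omega))}.
$$
If $\tau\geq C_0/S$ with $C_0$ large, then $C/S\leq\tau\leq e^\tau$, and \eqref{interp} follows. This completes the proofs of \cref{Tinterp} and of \cref{Tmain}. \qed

\appendix
\section{Proofs of the auxiliary lemmas}\label{Sec_app}
\subsection{Proof of \cref{LW}}
We use the Bogovski\u{\i} operator $\mathcal{B}$, see \cite[Section III.3]{Galdi}. It is a right inverse of the divergence that maps the functions of $L^p(\Omega)$ with zero mean continuously into $W^{1,p}_0(\Omega)^d$, for all $1<p<\infty$.

Let $w\in\cV$. The field $(w\cdot n)n$ belongs to $H^{1/2}(\Gamma)^d$ and has zero flux. It is thus the trace of a divergence-free field $w^{(2)}$ with $\|w^{(2)}\|_{H^1(\Omega)}\lesssim\|w\|_\cV$, and $w^{(2)}\in\cW$. The field $w^{(1)}:=w-w^{(2)}$ is tangent to $\Gamma$, so $w^{(1)}\cdot\nabla\psi\in H^1_0(\Omega)$.

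We set $s:=\eta^3$, $\kappa_s:=\kappa_0(\psi/s)$ and $\sigma:=\div(\kappa_sw^{(1)})$. The function $\sigma$ has zero mean and satisfies $|\sigma|\lesssim|w^{(1)}\cdot\nabla\psi|/\psi$. Both $\sigma$ and $1-\kappa_s$ are supported in a set of measure at most $Cs$. By the inequalities of Hardy and H\"older, and since $H^1(\Omega)\subset L^6(\Omega)$,
$$
\|\sigma\|_{L^2(\Omega)}\lesssim\|w\|_\cV,\qquad\|\sigma\|_{L^{6/5}(\Omega)}+\|(1-\kappa_s)w^{(1)}\|_{L^2(\Omega)}\lesssim s^{1/3}\|w\|_\cV .
$$
As $W^{1,6/5}(\Omega)\subset L^2(\Omega)$, the field $w_\eta:=w^{(2)}+\kappa_sw^{(1)}-\mathcal{B}\sigma\in\cW$ satisfies
$$
\|w-w_\eta\|\lesssim\eta\|w\|_\cV,\qquad\|w_\eta\|_\cV\lesssim\eta^{-3}\|w\|_\cV .
$$
This proves the density. Moreover,
$$
\|w\|^2=(w,w-w_\eta)+(w,w_\eta)\lesssim\eta\|w\|\,\|w\|_\cV+\eta^{-3}\|w\|_{\cW'}\|w\|_\cV,
$$
and the stated estimate follows from Young's inequality. \qed

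\subsection{Proof of \cref{Lint}}
This is Serrin's interior regularity argument \cite{Serrin}, with a scaling. Let $(t_*,x_*)\in(T/2,T)\times\Omega$ and $r:=\min(1,\sqrt{T/2},\mathsf{d}(x_*))$. In $(-1,0)\times B(0,1)$, we consider
$$
Y(t,x):=r^{1/2}\,\yb(t_*+r^2t,x_*+rx).
$$
Since $\yb\in L^\infty(0,T;\cV)$ and $d\leq3$, $Y$ is bounded in $L^\infty_tL^6_x$ and $\nabla Y$ is bounded in $L^\infty_tL^2_x$, uniformly in $(t_*,x_*)$. Moreover,
$$
(\partial_t-\Delta)\curl Y=\curl F,\qquad F:=r^{5/2}f(t_*+r^2t,x_*+rx)-r^{1/2}(Y\cdot\nabla)Y .
$$
Assume that $F$ is bounded in $L^\infty_tL^p_x$ in a subcylinder. There, $\curl Y$ is the sum of a heat potential and of a solution of the homogeneous heat equation. We have
$$
\|\nabla e^{t\Delta}\|_{L^p\to L^{p_1}}\lesssim t^{-\frac12-\frac d2\left(\frac1p-\frac1{p_1}\right)}\qquad(p\leq p_1).
$$
Thus, in a smaller cylinder, $\curl Y$ is bounded in $L^\infty_tL^{p_1}_x$ if $d(1/p-1/p_1)<1$. Similarly, it is bounded in $L^\infty_tC^\alpha_x$ if $0<\alpha<1-d/p$. By \eqref{lap} and interior elliptic regularity, the same bounds hold for $\nabla Y$.

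We apply this three times. With $p=3/2$, we get $\nabla Y\in L^\infty_tL^{5/2}_x$, and hence $Y\in L^\infty_tL^{15}_x$. With $p=15/7$, we get $\nabla Y\in L^\infty_tL^6_x$, and hence $Y$ is bounded. With $p=6$, we get $\nabla Y\in L^\infty_tC^{1/4}_x$. Therefore $|Y|+|\nabla Y|\leq C$ in $(-1/4,0)\times B(0,1/2)$. Since $r\gtrsim\mathsf{d}(x_*)$, the lemma follows by scaling back. \qed

\end{document}
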